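\documentclass[a4paper,10pt,pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}

\title{Scale-free exponents of weighted networks with saturating non-linear reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weighted network model of Barrat, Barth\'elemy and Vespignani when the reinforcement at a vertex depends on its strength. This case has so far been explored by simulation. For every bounded non-decreasing coupling we prove that strength is asymptotically proportional to degree, and that the two have the same tail exponents. For the original non-linear coupling $\delta[s_0\tanh(s/s_0)]^a$, with $0<a<1$, we determine the exponents in the limit of a large cut-off $s_0$. The degree and strength exponent is $2+\eta$ and the weight exponent is $2+2\eta$, where $\eta\simeq mK/(2\delta s_0^{1+a})$, $m$ is the number of links per new vertex, and $K$ is given by an explicit integral. Replacing the coupling by its saturation value would overestimate $\eta$ by a factor of order $s_0$. The results hold with probability one and use no mean-field approximation.
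\end{abstract}

\maketitle

\section{Introduction}

In transportation, communication and collaboration networks the links carry very unequal amounts of traffic. Degrees, link weights and vertex strengths are all broadly distributed, and the strength can grow faster than the degree~\cite{pnas}. Barrat, Barth\'elemy and Vespignani (BBV) proposed a model in which topology and traffic evolve together~\cite{prl,bbv}. New vertices attach preferentially to vertices of large strength, and each attachment adds an amount $\delta$ to the weights already present at the target. For constant $\delta$, their mean-field solution gives power laws with exponents
\begin{equation}
\gamma=2+\frac{1}{2\delta+1},\qquad \alpha=2+\frac1\delta ,
\label{linear}
\end{equation}
the first for degrees and strengths and the second for weights. They also treated couplings that are random but fixed in time.

The same paper introduces a non-linear rule, in which a vertex of strength $s$ has the coupling
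\begin{equation}
g(s)=\delta\,[\,s_0\tanh(s/s_0)\,]^a .
\label{tanh}
\end{equation}
Here the evolution equations do not close, and Ref.~\cite{bbv} relies on simulations with $5000$ vertices, $s_0=10^4$ and $0.2\le a\le0.8$. These show a superlinear growth of the total strength, different exponents for degree and strength, and a relation $s\sim k^\beta$ with $\beta>1$. A crossover towards $\beta=1$ above $s_0$ is also noted there.

Later work obtained the correlations of the constant-coupling model~\cite{bps}, solved related weight-driven models~\cite{dm,ak}, and produced $\beta>1$ by other mechanisms~\cite{bianconi,wang,goh}. The closest results on non-linear rules concern unweighted networks. Krapivsky and Redner showed that the exponent of an asymptotically linear attachment rule depends on the rule at all degrees~\cite{kr}, and branching processes make such results rigorous for trees~\cite{rtv}. Superlinear rules are known to have long preasymptotic regimes~\cite{kk}. Fountoulakis and Iyer analyzed trees in which the attractiveness of a vertex depends on fixed marks carried by its neighbors~\cite{fi}. These methods do not directly cover Eq.~(\ref{tanh}), for which the growth rate of a link depends on the current strengths of both its ends. We know of no analytical determination of its exponents.

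In this article we give one. For $0<a<1$ and large $s_0$, the exponents are to leading order those of Eq.~(\ref{linear}), with $\delta$ replaced by
\begin{equation}
\delta_{\rm eff}=\frac{\delta\,s_0^{1+a}}{mK},\qquad
\ln K=\int_0^1\frac{2f(x)}{1+f(x)}\frac{dx}{x}-\int_1^\infty\frac{1-f(x)}{1+f(x)}\frac{dx}{x},
\label{deff}
\end{equation}
where $f(x)=\tanh^a x$ and $m$ is the number of links per new vertex. The precise statement, with an error bound, is Theorem~\ref{th2}. The main step is to discount each link by the growth it will lose before its ends saturate. This adapts the classical notion of reproductive value~\cite{fisher}. The discounted weights obey closed inequalities, which replace the missing equations.

Section~\ref{s2} defines the exponents and Sec.~\ref{s3} the model. Section~\ref{s4} treats an arbitrary bounded coupling. Section~\ref{s5} derives the exponents for Eq.~(\ref{tanh}).

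\section{Weighted networks}
\label{s2}

\subsection{Weights and strength}

Each link $e=(i,j)$ has a weight $w_e\ge1$. Parallel links are counted separately. The degree $k_i$ is the number of links at $i$, and the strength is $s_i=\sum_{e\ni i}w_e$. The total strength $S=\sum_is_i$ is twice the total weight.

\subsection{Exponents}

Let $X$ be a quantity attached to vertices or to links, and let $N_X(x;n)$ count those with $X>x$ after $n$ growth steps. We do not assume that $N_X(x;n)/n$ converges. We write $\overline P_X(x)$ and $\underline P_X(x)$ for its upper and lower limits as $n\to\infty$, and define
\begin{equation}
\gamma_X^-=1+\liminf_{x\to\infty}\frac{-\ln\overline P_X(x)}{\ln x},\qquad
\gamma_X^+=1+\limsup_{x\to\infty}\frac{-\ln\underline P_X(x)}{\ln x}.
\end{equation}
Thus $\gamma_X^-\le\gamma_X^+$, and both equal $\gamma$ if there is a limiting distribution $P(x)\sim x^{-\gamma}$. For the weights we write $\alpha^\pm=\gamma_w^\pm$. The \emph{growth exponents} of a fixed vertex or link are the upper and lower limits of $\ln X/\ln n$.

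\section{The model}
\label{s3}

Let $g$ be positive and non-decreasing on $[1,\infty)$, with finite limit $D=g(\infty)$, and write $g_i=g(s_i)$. The seed is a finite graph with unit weights, no loops and no isolated vertices. Each step has two parts, both computed from the state before the step.

(i) \emph{Growth.} We draw $m\ge1$ targets independently, vertex $i$ with probability $s_i/S$. A new vertex is joined to them by $m$ links of unit weight, called its \emph{original} links. Repeated draws give parallel links.

(ii) \emph{Weights' dynamics.} Each draw of $i$ adds $g_iw_e/s_i$ to every link $e$ already present at $i$.

In every step $2m\le\Delta S\le2m(1+D)$, so $S_n$ is of order $n$. We measure time by
\[
t_n=\sum_{\ell<n}h_\ell,\qquad h_n=m/S_n .
\]
For a quantity $\xi$ produced in the next step, let $\langle\xi\rangle$ be its conditional expectation given the past, divided by $h_n$. We set $\cL F=\langle\Delta F\rangle$. The rules give exactly
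\begin{equation}
\cL k_i=s_i,\qquad \cL w_e=(g_i+g_j)w_e,\qquad
\cL s_i=(1+g_i)s_i+\sum_{e=(i,j)}g_jw_e,
\label{evol}
\end{equation}
and $\cL S=2\sum_i(1+g_i)s_i$. All asymptotic statements below hold with probability one.

\section{Bounded coupling}
\label{s4}

In this section, implied constants may depend on the parameters and on the realization.

\subsection{Evolution of strength and weights}

We say that $F$ has \emph{bounded steps} if $|\Delta F|\le B$ for a deterministic $B$. Put $\tilde F_n=F_0+\sum_{\ell<n}h_\ell\cL F_\ell$. Then $F-\tilde F$ is a martingale with steps at most $2B$. By Azuma's inequality~\cite{azuma}, $|F_n-\tilde F_n|$ exceeds $n^{2/3}$ with probability at most $2\exp(-n^{1/3}/8B^2)$. Hence
\begin{equation}
|F_n-\tilde F_n|\le n^{2/3}\quad\text{for all large }n.
\label{fluct}
\end{equation}
These probabilities remain summable when multiplied by $n$. So Eq.~(\ref{fluct}) holds simultaneously for a family of processes $F^{(\ell)}$ with a common $B$, where $F^{(\ell)}$ starts at step $\ell\le n$. If $\cL F^{(\ell)}\le-\kappa F^{(\ell)}$ from step $\ell$ on, with $\kappa>0$, then $\tilde F_{n+1}\le(1-\kappa h_n)\tilde F_n+\kappa h_nn^{2/3}$. For large $\ell$ this yields
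\begin{equation}
F^{(\ell)}_n\le F^{(\ell)}_\ell e^{-\kappa(t_n-t_\ell)}+O(n^{2/3}).
\label{cohort}
\end{equation}

To convert time into size we use the following conditions, meant uniformly in $1\le\ell\le n$:
\[
(L_\Lambda):\ \ln\frac n\ell\ge\Lambda(t_n-t_\ell)-O(1),\qquad
(U_\Lambda):\ \ln\frac n\ell\le\Lambda(t_n-t_\ell)+O(1).
\]

\begin{lemma}\label{clock}
Let $F$ have bounded steps and $\liminf F_n/n>0$. If $\cL F\ge\Lambda F$ for all large $n$, then $(L_\Lambda)$ holds. If $\cL F\le\Lambda F$ for all large $n$, then $(U_\Lambda)$ holds.
\end{lemma}

\emph{Proof.} We have $|h_n\cL F|\le B$, and $\tilde F_n=F_n[1+O(n^{-1/3})]$ is of order $n$. Therefore $\Delta\ln\tilde F=h_n\cL F/F+O(n^{-4/3})$. Summing from $\ell$ to $n$ gives both claims. $\square$

Taking $F=S$ shows that $(U_{2+2D})$ always holds.

For individual vertices we use the conditional Borel--Cantelli lemma~\cite{freedman}. It states that a series of bounded non-negative adapted terms and the series of their conditional means diverge together, and that the ratio of their partial sums then tends to one. Since $\sum h_n=\infty$, Eq.~(\ref{evol}) shows that every $k_i$, $s_i$ and $w_e$ tends to infinity. In particular $g_i\to D$. Moreover $(1+g_i)\cL k_i\le\cL s_i\le(1+2D)\cL k_i$, so
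\begin{equation}
1+D\le\liminf\frac{s_i}{k_i}\le\limsup\frac{s_i}{k_i}\le1+2D .
\label{beta}
\end{equation}
The same lemma applies to $\Delta\ln X$ when $X$ is bounded below by a positive constant, is non-decreasing, has bounded steps and tends to infinity. It gives
\begin{equation}
\ln X_n=[1+o(1)]\sum_{\ell<n}h_\ell\,\cL X_\ell/X_\ell ,
\label{growth}
\end{equation}
where the sum starts at the creation of $X$.

\subsection{Probability distributions}

The next lemma turns growth rates into tail exponents. It concerns a family of non-negative, non-decreasing quantities $X_\nu$ indexed by vertices or links. We set $X_\nu=0$ before $\nu$ is created and assume that $\sum_\nu\Delta X_\nu\le B$ in every step.

\begin{lemma}\label{tails}
(a) Suppose that $(L_\Lambda)$ holds and that $\cL X_\nu\le\lambda X_\nu$ for all existing $\nu$, where $1<\Lambda/\lambda\le2$. Then $\gamma_X^-\ge1+\Lambda/\lambda$.

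(b) Suppose that $(U_\Lambda)$ holds. Let $\cA_n$ be increasing sets of indices, determined by the past, with $\liminf|\cA_n|/n>0$ and $X_\nu\ge x_0>0$ on $\cA_n$. If $\cL X_\nu\ge\lambda X_\nu$ on $\cA_n$ for all large $n$, with $\lambda>0$, then $\gamma_X^+\le1+\Lambda/\lambda$.
\end{lemma}

\emph{Proof.} (a) Fix $1<p<\Lambda/\lambda$ and an integer $x$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(u)=p\min(u,x)^{p-1}$. Then
\[
u\Phi'(u)\le p\Phi(u),\qquad \Phi(u+z)-\Phi(u)\le z\Phi'(u)+pz^p .
\]
Thus $F=\sum_\nu\Phi(X_\nu)$ has bounded steps, and $h_n\cL F\le p\lambda h_nF+pB^p$. By Eq.~(\ref{fluct}), for large $n$,
\[
\tilde F_{n+1}\le(1+p\lambda h_n)\tilde F_n+pB^p+1 .
\]
By $(L_\Lambda)$, the product of the factors $1+p\lambda h$ from step $\ell$ to step $n$ is $O[(n/\ell)^{p\lambda/\Lambda}]$, with a constant independent of $x$. Since $p\lambda<\Lambda$, iteration bounds $\limsup F_n/n$ independently of $x$. As $F\ge x^pN_X(x;n)$, we get $\overline P_X(x)=O(x^{-p})$.

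(b) Let $F^{(\ell)}=\sum_{\nu\in\cA_\ell}1/X_\nu$. These processes have uniformly bounded steps. Since $\Delta(1/X)\le-\Delta X/[X(X+B)]$, Eq.~(\ref{cohort}) applies with $\kappa=\lambda x_0/(x_0+B)$. Fix an integer $T$ and take $\ell=\lfloor n/T\rfloor$. By $(U_\Lambda)$, for large $n$,
\[
F_n^{(\ell)}\le C_1T^{-\kappa/\Lambda}|\cA_\ell| ,
\]
with $C_1$ independent of $T$. At least half of the members of $\cA_\ell$ therefore have $X_\nu\ge T^{\kappa/\Lambda}/2C_1$ at step $n$. Their number is at least a constant times $n/T$, so $\gamma_X^+\le1+\Lambda/\kappa$.

This also shows that $\cA_n\cap\{X_\nu>x_1\}$ has positive lower density for every $x_1$. We may therefore repeat the argument with $x_1$ in place of $x_0$. Letting $x_1\to\infty$ gives $\kappa\to\lambda$. $\square$

We first apply part (b) to all links, with $\lambda=2g(1)$. It shows that the links with $w_e>x$ have positive lower density for every $x$. Both ends of such a link have strength above $x$, so $\cL w_e\ge2g(x)w_e$. Applying part (b) to these links and letting $x\to\infty$ gives
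\begin{equation}
(U_\Lambda)\ \Longrightarrow\ \alpha^+\le1+\frac{\Lambda}{2D}.
\label{alphaup}
\end{equation}
In particular $\alpha^+\le2+1/D$. Similarly, $F=\sum_e\max(w_e-x,0)$ satisfies the hypotheses of Lemma~\ref{clock} and obeys $\cL F\ge2g(x)F$. Hence
\begin{equation}
(L_\Lambda)\ \text{holds for every }\Lambda<2D.
\label{rough}
\end{equation}

Each link outside the seed is one of the $m$ original links of a vertex, whose strength is at least the weight of that link. This gives $\gamma_s^+\le\alpha^+$. The bounds $\gamma_s^-\ge2$ and $\alpha^-\ge2$ follow from $S=O(n)$.

It remains to compare degrees with strengths. Since $k_i\le s_i$, we have $\gamma_k^\pm\ge\gamma_s^\pm$. For the converse, let $\cA$ be the set of vertices with $s_i>x$ at step $\ell$, and put
\[
F^{(\ell)}_n=\sum_{i\in\cA}2^{-[k_i(n)-k_i(\ell)]} .
\]
Each member of $\cA$ is drawn with probability at least $x/S$ per step, so Eq.~(\ref{cohort}) applies with $\kappa=x/2m$. For $\ell=\lfloor n/2\rfloor$ and large $n$ we have $t_n-t_\ell\ge1/(4+4D)$. With $\theta=1/[16m(1+D)]$, this gives $F^{(\ell)}_n\le|\cA|e^{-2\theta x}+o(n)$. At most $|\cA|e^{-\theta x}+o(n)$ members of $\cA$ can then have degree $k_i\le\theta x$ at step $n$. For large $x$ we obtain
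\[
N_k(\theta x;n)\ge\tfrac12N_s(x;\lfloor n/2\rfloor)-o(n),
\]
which implies $\gamma_k^\pm\le\gamma_s^\pm$. We have proved the following.

\begin{theorem}\label{th1}
For every positive non-decreasing coupling with finite limit $D$, almost surely every vertex satisfies Eq.~(\ref{beta}), so that $\beta=1$. Moreover $\gamma_k^\pm=\gamma_s^\pm$, $\alpha^-\ge2$, and
\[
2\le\gamma_s^-\le\gamma_s^+\le\alpha^+\le2+1/D .
\]
\end{theorem}

This covers Eq.~(\ref{tanh}) for all $a>0$ and all $s_0$. For $a=0.8$, $\delta=0.1$ and $s_0=10^4$, Ref.~\cite{bbv} reports the exponents $2.33$ for degrees and $2.1$ for strengths. Here $D=\delta s_0^a>158$, so the asymptotic exponents agree with each other and lie between $2$ and $2.0064$. The reported values therefore belong to a preasymptotic regime.

\section{Non-linear coupling}
\label{s5}

We now take $g(s)=Df(s/s_0)$, with $f(x)=\tanh^ax$, $D=\delta s_0^a$ and $0<a<1$. In this section $C$ denotes deterministic constants that depend only on $a$, $\delta$ and $m$. The cut-off $s_0$ is assumed large in terms of these parameters. We set
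\[
b=\min(a,1-a),\qquad \sigma=s_0^{a-b}\ge1,
\]
so that $\sigma/D=s_0^{-b}/\delta$ is small.

\subsection{Discounted weights}

Consider a young vertex whose neighbors all have coupling close to $D$. Its strength grows at a rate close to $D+g(s)$, and its links grow more slowly than the maximal rate $2D$ by the amount $D-g(s)$. This suggests discounting them by the factor
\begin{equation}
\phi(s)=\exp\Big[-\int_s^\infty\psi(u)\frac{du}{u}\Big],\qquad \psi=\frac{D-g}{D+g}.
\end{equation}
The heuristic only motivates this definition and is not used in the proof.

We first record the properties of $\psi$ and $\phi$. With $x=s/s_0$ we have $-s_0\psi'/\psi=2f'/(1-f^2)$. The inequalities $a(1-u)\le1-u^a\le1-u$, applied to $u=\tanh^2x$, place this quantity between $2a\tanh^{a-1}x$ and $2\tanh^{a-1}x$. Since $\coth x\le1+1/x$,
\begin{equation}
\frac{2a}{s_0}\le-\frac{\psi'(s)}{\psi(s)}\le\frac2{s_0}+\frac2s,\qquad
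D-g(s)\le2D\psi(s)\le2De^{-2as/s_0}.
\label{psi}
\end{equation}
Splitting the integral for $\phi(m)$ at $s_0$ and using $f(x)\le x^a$ gives $\phi(m)=(mK/s_0)[1+O(s_0^{-a})]$, with $K$ as in Eq.~(\ref{deff}).

Put $\epsilon=C_0s_0^{-b}$, where the constant $C_0$ is chosen below, and define $\phi_\pm=\phi^{1\mp\epsilon}$. Then
\begin{equation}
\phi_\pm(m)=\frac{mK}{s_0}\,[1+O(s_0^{-b}\ln s_0)].
\label{phim}
\end{equation}
We shall also need, for all $s\ge1$,
\begin{equation}
\frac{\phi_+(m)}{\phi_+(s)}\le m,\qquad \frac{\phi_+(m)}{\phi_+(s)}\le\phi_+(m)+C\psi(s).
\label{inject}
\end{equation}
The first bound follows from $\psi\le1$. It implies the second for $s\le s_0$, where $\psi$ is bounded below. For $s\ge s_0$, Eq.~(\ref{psi}) gives $-\ln\phi(s)\le\psi(s)/2a$, hence $1/\phi_+(s)\le1+C\psi(s)$.

Next we bound the noise. From $g(s)\le\delta\min(s,s_0)^a$ we have, for $s\ge1$,
\[
g(s)/s\le\delta,\qquad g(s)^2/s\le C\sigma,\qquad D^2/s_0\le C\sigma .
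\]
Let $y$ be the total weight of a given set of existing links, and let $\theta_l\le1$ be the share of $y$ carried by links at vertex $l$. These shares sum to $2$. A draw of $l$ increases $y$ by the fraction $g_l\theta_l/s_l$. Applying the Cauchy--Schwarz inequality to the $m$ draws, the relative increment $\zeta=\Delta y/y$ obeys
\begin{equation}
0\le\zeta\le C,\qquad \langle\zeta^2\rangle\le m\sum_l\frac{g_l^2}{s_l}\theta_l^2\le C\sigma .
\label{noise}
\end{equation}
The bounds $\zeta\le C$ and $\langle\zeta^2\rangle\le C\sigma$ also hold for the relative increment of a strength $s_i$, because a new link adds only the fraction $1/s_i$ per draw of $i$.

\subsection{Upper bounds on the growth}

Write $\phi_i=\phi_+(s_i)$ and $\psi_i=\psi(s_i)$, and define
\[
H_i^+=\sum_{e=(i,j)}w_e\phi_j,\qquad H^+=\sum_eV_e,\qquad V_e=w_e\phi_i\phi_j .
\]
Let $\zeta_e$ and $\zeta_j$ be the relative increments of $w_e$ and $s_j$. Since $\psi$ is decreasing and at most one, a step multiplies $\phi_j$ by at most
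\[
(1+\zeta_j)^{(1-\epsilon)\psi_j}\le1+(1-\epsilon)\psi_j\zeta_j .
\]
Equation~(\ref{evol}) gives $\langle\zeta_e\rangle=g_i+g_j$ and $\langle\zeta_j\rangle\le1+g_j+D$.

We expand the products that define $w_e\phi_j$ and $V_e$. Every term of second or third order in the increments carries a factor $\psi_i$ or $\psi_j$. By Eq.~(\ref{noise}), it contributes at most $C\sigma$ times that factor. For the first-order terms we use
\[
g+(1-\epsilon)\psi\,(D+g)=D-\epsilon(D-g)\le D-\epsilon D\psi .
\]
For an existing link $e=(i,j)$ we thus find
\begin{align}
\cL(w_e\phi_j)&\le w_e\phi_j\,[\,2D-(\epsilon D-C\sigma)\psi_j\,],\label{old1}\\
\cL V_e&\le V_e\,[\,2D-(\epsilon D-C\sigma)(\psi_i+\psi_j)\,].\label{old2}
\end{align}

A new vertex has strength $m$. By Eq.~(\ref{inject}), the contribution of new links to $\cL H_i^+$ is
\[
\phi_+(m)s_i=\sum_{e=(i,j)}w_e\phi_j\frac{\phi_+(m)}{\phi_j}
\le\sum_{e=(i,j)}w_e\phi_j\,[\phi_+(m)+C\psi_j].
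\]
After the step, $\phi_i$ is at most $1+C\psi_i$ times its earlier value. The contribution of new links to $\cL H^+$ is therefore at most
\[
\phi_+(m)\sum_is_i\phi_i(1+C\psi_i)\le\sum_eV_e\,[\,2\phi_+(m)+C(\psi_i+\psi_j)\,].
\]
None of these constants depends on $C_0$ as long as $\epsilon\le1$, and $\epsilon D=C_0\delta\sigma$. For large enough $C_0$, the negative terms in Eqs.~(\ref{old1}) and (\ref{old2}) absorb all the terms containing $\psi$. With $\mu_+=\phi_+(m)$, we obtain
\begin{equation}
\cL H_i^+\le(2D+\mu_+)H_i^+,\qquad \cL H^+\le(2D+2\mu_+)H^+ .
\label{upper}
\end{equation}

These quantities are non-decreasing. Since $s\phi_+'(s)\le1$, the increments of $\sum_iH_i^+$ and of $H^+$ are at most $2\Delta S$. Also $\phi_+(1)s_i\le H_i^+\le s_i$ and $H^+\ge\phi_+(1)^2S/2$. Lemma~\ref{clock} then gives $(U_{2D+2\mu_+})$.

\subsection{Saturated vertices}

Let $R=(2/a)\ln s_0$, and call a vertex \emph{saturated} if $s_i>Rs_0$. By Eq.~(\ref{psi}), such a vertex has $g_i\ge D-s_0^{-2}$. Let $\pi_n$ be the fraction of $S$ held by saturated vertices. We show that $\pi_n$ is eventually close to one.

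Put $Y=\sum_i\min(s_i,s_0)$, which has bounded steps and satisfies $Y_n\ge n$. Among existing vertices, only those with $s_i<s_0$ contribute to $\Delta Y$. The new vertex contributes $m=h_nS$. Equation~(\ref{evol}) therefore gives
\[
\cL Y\le AY+S,\qquad A=1+D[1+f(1)].
\]
By Eq.~(\ref{psi}) we have $s[D-g(s)]\le CD\min(s,s_0)$, so
\[
\cL S\ge2DS-CDY .
\]
Let $M=(2D-A)/4$. Since $f(1)<1$, we have $D/C\le M\le D/4$. The quantity $Q=S-MY$ has bounded steps, and
\begin{equation}
\cL Q\ge(2D-M)Q+(3M^2-CD)Y\ge(2D-M)Q .
\label{cone}
\end{equation}

Suppose that $S\le2MY$ for all large $n$. Then $\cL Y\le(2D-2M)Y$, and Lemma~\ref{clock} gives $(U_{2D-2M})$. This contradicts Eq.~(\ref{rough}). Hence $Q_n\ge S_n/2\ge mn$ for infinitely many $n$, and in particular $\tilde Q_n\ge10n^{2/3}$ for arbitrarily large $n$.

This last inequality propagates. For large $n$ we have $(2D-M)h_n\ge3/(4n)$. If $\tilde Q_n\ge10n^{2/3}$, then $Q_n\ge9n^{2/3}$ by Eq.~(\ref{fluct}), and Eq.~(\ref{cone}) gives
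\[
\tilde Q_{n+1}\ge10n^{2/3}+\tfrac{27}4n^{-1/3}\ge10(n+1)^{2/3}.
\]
Thus $Q_n>0$ for all large $n$. Unsaturated vertices hold a total strength of at most $RY$, so eventually
\begin{equation}
1-\pi_n\le R/M\le Cs_0^{-a}\ln s_0 .
\label{pi}
\end{equation}

\subsection{Lower bounds on the growth}

Call a vertex $j$ \emph{good} if all its $m$ targets were saturated when they were drawn. Let $y_j\le s_j$ be the current total weight of its original links. We define
\[
H_i^-=\sum w_e\,\phi_-(y_j),\qquad H^-=\sum_iH_i^-,
\]
where the first sum runs over the original links $e$ that join a good vertex $j$ to the target $i$.

Fix such a link, and write $y=y_j$ and $\zeta=\Delta y/y$. All targets of $j$ are saturated and $g_j\ge g(y)$, so Eq.~(\ref{evol}) gives
\[
D+g(y)-s_0^{-2}\le\langle\zeta\rangle\le2D .
\]
Since $\Delta y\le mD$, Eq.~(\ref{psi}) gives $\psi(y+\Delta y)\ge\psi(y)e^{-2\zeta-2mD/s_0}$. Together with $\ln(1+\zeta)\ge\zeta e^{-\zeta}$, this yields
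\[
\Delta\ln\phi_-(y)\ge(1+\epsilon)\psi(y+\Delta y)\ln(1+\zeta)
\ge(1+\epsilon)\psi(y)\,\zeta\,(1-3\zeta-2mD/s_0).
\]
We average using Eq.~(\ref{noise}) and $D^2/s_0\le C\sigma$. After increasing $C_0$ if necessary,
\[
\cL\ln\phi_-(y)\ge(1+\epsilon)\psi(y)[D+g(y)-C\sigma]\ge D-g(y).
\]
Both factors of $w_e\phi_-(y)$ are non-decreasing, so its relative increment is at least $\zeta_e+\Delta\ln\phi_-(y)$. Therefore
\[
\cL[w_e\phi_-(y)]\ge[\,g_i+g_j+D-g(y)\,]\,w_e\phi_-(y)\ge(2D-s_0^{-2})\,w_e\phi_-(y).
\]

A saturated vertex $i$ receives on average $h_ns_i\pi_n^{m-1}$ links from a good new vertex. Each adds $\phi_-(m)$ to $H_i^-$, so
\begin{equation}
\cL H_i^-\ge(2D-s_0^{-2})H_i^-+\phi_-(m)\pi_n^{m-1}s_i .
\label{low0}
\end{equation}
Define
\[
\mu_-=\phi_-(m)(1-mR/M)-s_0^{-2}>0,\qquad x_0=\frac{\mu_-}{2D+\mu_-}.
\]
By Eq.~(\ref{pi}), eventually $\phi_-(m)\pi_n^m\ge\mu_-+s_0^{-2}$. Every vertex has a seed link or an original link of its own, which is not counted in $H_i^-$. Hence $s_i\ge H_i^-+1$. The quantity $X_i=H_i^-+x_0$ is thus at most $s_i$, and for all large $n$
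\begin{equation}
\cL X_i\ge(2D+\mu_-)X_i\quad\text{for all saturated }i.
\label{lowi}
\end{equation}

Unsaturated vertices have $H_i^-=0$. Summing Eq.~(\ref{low0}) over saturated vertices and using $S\ge2H^-$ gives, for large $n$,
\[
\cL H^-\ge(2D+2\mu_-)H^- .
\]
The sum $H^-=\sum_{j\ \rm good}y_j\phi_-(y_j)$ has bounded steps, because $y\phi_-(y)$ has derivative at most $3$. By Eqs.~(\ref{fluct}) and (\ref{pi}), eventually at least half of the vertices are good, so $\liminf H^-_n/n>0$. Lemma~\ref{clock} then gives $(L_{2D+2\mu_-})$.

\subsection{Probability distributions}

Set $\lambda_\pm=2D+\mu_\pm$ and $\Lambda_\pm=2D+2\mu_\pm$. We have established $(L_{\Lambda_-})$ and $(U_{\Lambda_+})$. By Eqs.~(\ref{phim}) and (\ref{pi}),
\begin{equation}
\mu_\pm=\frac{mK}{s_0}\,[1+O(s_0^{-b}\ln s_0)].
\label{mu}
\end{equation}
In particular $1<\Lambda_-/\lambda_+<\Lambda_-/2D\le2$.

We apply Lemma~\ref{tails}(a) to $H_i^+$, using Eq.~(\ref{upper}), and to the weights, using $\cL w_e\le2Dw_e$. We apply Lemma~\ref{tails}(b) to $X_i$, using Eq.~(\ref{lowi}), with $\cA_n$ the set of saturated vertices. This set has positive lower density by Theorem~\ref{th1}. Since $X_i\le s_i\le H_i^+/\phi_+(1)$, these bounds and Eq.~(\ref{alphaup}) give
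\[
1+\frac{\Lambda_-}{\lambda_+}\le\gamma_s^-\le\gamma_s^+\le1+\frac{\Lambda_+}{\lambda_-},\qquad
1+\frac{\Lambda_-}{2D}\le\alpha^-\le\alpha^+\le1+\frac{\Lambda_+}{2D}.
\]

Every fixed vertex is eventually saturated, and $X_i\to\infty$ by Eq.~(\ref{lowi}) and the conditional Borel--Cantelli lemma. Equation~(\ref{growth}), applied to $X_i$ and $H_i^+$, places the growth exponents of $s_i$ in $[\lambda_-/\Lambda_+,\lambda_+/\Lambda_-]$. By Eq.~(\ref{beta}), those of $k_i$ are the same. For a fixed link $\cL w_e/w_e\to2D$, so its growth exponents lie in $[2D/\Lambda_+,2D/\Lambda_-]$. Inserting Eq.~(\ref{mu}) in these four intervals proves the main result.

\begin{theorem}\label{th2}
Fix $m\ge1$, $\delta>0$ and $0<a<1$, and take the coupling (\ref{tanh}). With $K$ given by Eq.~(\ref{deff}), put
\[
\eta=\frac{mK}{2\delta\,s_0^{1+a}} .
\]
For all sufficiently large $s_0$, almost surely,
\[
\gamma_k^\pm=\gamma_s^\pm=2+\eta(1+r),\qquad \alpha^\pm=2+2\eta(1+r).
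\]
The growth exponents of the degree and strength of every vertex are $1-\eta(1+r)$. Those of the weight of every link are $1-2\eta(1+r)$. Each occurrence of $r$ denotes a quantity with
\[
|r|\le C\,s_0^{-\min(a,1-a)}\ln s_0,
\]
where $C$ depends only on $a$, $\delta$ and $m$.
\end{theorem}

To leading order these are the exponents of the constant-coupling model with $\delta_{\rm eff}=1/2\eta$, as stated in Eq.~(\ref{deff}). The two models nevertheless differ. With constant coupling, $\gamma-2$ is the inverse of the ratio $s/k=2\delta+1$ and does not depend on $m$~\cite{bbv}. Here $s/k$ is of order $s_0^a$, while $\gamma-2$ is of order $s_0^{-1-a}$ and is proportional to $m$. The extra factor $mK/s_0$ is the discount suffered by a link while its younger end grows from strength $m$ to saturation. Unsaturated vertices thus determine the exponents, although they hold only a small fraction of the total strength.

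\section{Conclusions}

We have extended the exponents of the BBV model to its strength-dependent coupling. Any finite cut-off makes strength asymptotically proportional to degree and gives both the same tail exponents. For $0<a<1$ and a large cut-off, these exponents exceed $2$ by $\eta\simeq mK/(2\delta s_0^{1+a})$. No fixed vertex keeps a finite share of the strength, but its share decays only with the very small exponent $\eta$.

The results have three limitations. First, we have not proved that the upper and lower exponents coincide at fixed $s_0$, only that their difference is $o(\eta)$ as $s_0\to\infty$. Second, for $a\ge1$ the noise in Eq.~(\ref{noise}) is no longer small compared with $D$, and we have only Theorem~\ref{th1}. Third, the limit $n\to\infty$ is taken first. The analysis therefore does not describe the finite networks with $\beta>1$ seen in Ref.~\cite{bbv}, which may be the relevant regime for real systems.

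\end{document}
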